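# A short proof of the Bethe–Sommerfeld conjecture for pseudodifferential perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbatis and Parnovski proved that the spectrum of $(-\Delta)^l+A$ in $\mathbb R^d$, $d\ge2$, contains a half-line when $A$ is a periodic pseudodifferential operator of order less than $2l-1$. They also bounded the band overlap from below. We give a short, self-contained proof under the same hypotheses. It uses one Schur complement, an elementary lemma on lattice points near a sphere, and Fubini's theorem. It also improves the overlap at energy $\rho^{2l}$ from $\rho^{2l-d-1}$ (for $d\ge3$) and $\rho^{2l-6}$ (for $d=2$) to $\rho^{2l-d-\varepsilon}$.

## 1. Introduction

### 1.1. The theorem

Let $d\ge2$, $l>0$ and $\alpha<2l-1$. Let $\Gamma\subset\mathbb R^d$ be a lattice with dual lattice $\Lambda$, and put $\langle\xi\rangle=1+|\xi|$. Consider
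$$H=(-\Delta)^l+A\quad\text{in }L^2(\mathbb R^d),$$
where $A$ is a symmetric pseudodifferential operator with $\Gamma$-periodic symbol $a(x,\xi)=\sum_{\theta\in\Lambda}a_\theta(\xi)e^{i\theta\cdot x}$. We assume
$$|a_\theta(\xi)|\le C_n\langle\theta\rangle^{-n}\langle\xi\rangle^{\alpha}\ \text{ for every }n,\qquad |\nabla a_\theta(\xi)|\le C\langle\xi\rangle^{\alpha-1}.\tag{1}$$
This is the setting of [BP]. The first bound is smoothness in $x$, in the form used in [BP, §2.2]. The second follows from their assumption $|\nabla_\xi a|\le C\langle\xi\rangle^{\alpha-1}$. We assume no higher $\xi$-derivatives, and no decay of $\nabla a_\theta$ in $\theta$.

**Theorem.** *For every $\varepsilon>0$ and all sufficiently large $\rho$, the interval*
$$\big[\rho^{2l}-\rho^{2l-d-\varepsilon},\ \rho^{2l}+\rho^{2l-d-\varepsilon}\big]$$
*lies in a single spectral band of $H$. In particular, the spectrum of $H$ contains a half-line.*

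The main theorem of [BP] is the same statement with half-width $c\rho^{2l-d-1}$ for $d\ge3$ and $c\rho^{2l-6}$ for $d=2$. Both cases follow by taking $\varepsilon=1$.

### 1.2. Earlier work

For $-\Delta+V$, finiteness of the number of gaps was proved by Popov–Skriganov and Dahlberg–Trubowitz for $d=2$, by Skriganov for $d=3$ and for rational lattices, and by Helffer–Mohamed for $d=4$. See [Ku, §6.1.3] for this history, and also Karpeshina's book [Ka]. Parnovski [P] treated smooth potentials in all dimensions and for all lattices. Veliev [V] gave another approach.

Barbatis and Parnovski [BP] extended the method of [P] to the class (1). Parnovski and Sobolev [PS2] then reached every order $\alpha<2l$, for symbols smooth in $\xi$, with overlap bounded below by some power of $\rho$. Ivrii [I] gave a semiclassical version of their result with a simplified proof, which is the simplest earlier argument I know. The theorems of [PS2] and [I] assume bounds on all $\xi$-derivatives, so they do not contain that of [BP].

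Larger overlaps than ours are known for potentials when $l$ is large compared with $d$ [PS1]. We do not treat the range $2l-1\le\alpha<2l$.

### 1.3. What is new

The proofs in [P], [BP], [PS2] and [I] all construct a hierarchy of resonance zones indexed by lattice subspaces. They then analyse resonant and non-resonant eigenvalues separately. In addition, [P] and [BP] need eigenvalue approximation lemmas, a global labelling of eigenvalues, and volume estimates for intersections of perturbed spherical layers. The papers [PS2] and [I] need a pseudodifferential gauge transform.

None of these is used here. We pass to a finite matrix $S(k)$ by a Schur complement at the single energy $\rho^{2l}$. An exact formula for $S(k+q)-S(k)$ gives one estimate, Proposition 4, that covers resonant and non-resonant eigenvalues alike. The theorem follows directly from that estimate. The new contributions are this proof and the improved exponent for the class (1).

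The following ideas are borrowed.

- Detecting overlap by comparing eigenvalue counts at two quasimomenta goes back to Skriganov.
- Moving along the level set of one non-resonant eigenvalue to avoid the others is the strategy of [Ka], [V], [P] and [I]. A sum of reciprocal angles like (17) appears in [I, §3.2].
- Lemma 2 is a variant of the separation lemma of Granville–Spencer and Bourgain; compare [BR, §2]. Combining such clusters with a Schur complement is familiar from the work of Craig–Wayne and Bourgain on small divisors.

Apart from basic Floquet theory and textbook operator theory, everything needed is proved below.

### 1.4. Floquet theory and notation

The operator $H$ is a direct integral of fibres $H(k)$; see [RS, §XIII.16]. In the Fourier basis, $H(k)$ acts in $\ell^2(k+\Lambda)$ by the Hermitian matrix
$$H(k)_{\xi+\theta,\xi}=|\xi|^{2l}\mathbf 1_{\theta=0}+a_\theta(\xi),$$
with domain $\mathcal D=\{u:\langle\xi\rangle^{2l}u\in\ell^2\}$. Since $\alpha<2l$, the second term has relative bound zero with respect to the first. So $H(k)$ is self-adjoint, is bounded below uniformly in $k$, and has compact resolvent.

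By (1), for $|q|\le1$ and every $n$,
$$|a_\theta(\xi+q)-a_\theta(\xi)|\le C_n'\min\big(|q|\langle\xi\rangle^{\alpha-1},\ \langle\theta\rangle^{-n}\langle\xi\rangle^\alpha\big).\tag{2}$$
Hence, after identifying the index sets by translation, $H(k):\mathcal D\to\ell^2$ is norm continuous in $k$. Its eigenvalues $\lambda_1(k)\le\lambda_2(k)\le\cdots$ are therefore continuous. The same statements hold for every principal submatrix of $H(k)$. The $j$-th *band* is the interval $\lambda_j(\mathbb R^d)$, and the spectrum of $H$ is the union of the bands.

We may assume $0<\varepsilon<\min(1,\,2l-1-\alpha)$. Put
$$w=\rho^{-\varepsilon/2},\qquad R=w^{-1/(2d^2)},\qquad \delta=\frac{\rho^{1-d-\varepsilon}}{2l},$$
and fix $N\ge\max(2l+2,\ |\alpha|+1,\ 4d^3/\varepsilon)$. As $\rho\to\infty$,
$$\rho^{\alpha+1-2l}\le w^2,\quad R^{d+1}\le\rho w,\quad wR^{d^2+d+1}=o(1),\quad R^{-N}=o(\delta),\quad\delta=o(w).\tag{3}$$

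Throughout, $\rho$ is large. Constants in $\lesssim$ and $O(\cdot)$ depend only on $H$, $\Lambda$, $\alpha$, $\varepsilon$ and $N$. The symbol $o(f)$ denotes a number or matrix of norm at most $\eta(\rho)f$, where $\eta(\rho)\to0$ uniformly in all points and clusters that occur.

## 2. Lattice points near the sphere

Let $4c_0$ be the length of a shortest nonzero vector of $\Lambda$.

**Lemma 1.** *There is a point $p$ with $|p|=\rho$ such that*
$$\operatorname{dist}(2p,\Lambda)\ge c_0,\qquad |p\cdot\theta|\gtrsim\rho R^{-d}\quad(\theta\in\Lambda,\ 0<|\theta|\le R).$$

*Proof.* The unit vectors $\omega$ with $|\omega\cdot\theta|<c|\theta|^{-d}$ form a set of measure $O(c|\theta|^{-d-1})$. This is summable over $\theta\in\Lambda\setminus\{0\}$. So for small $c>0$ we can fix, independently of $\rho$, a unit vector $\omega$ outside all these sets.

Let $p_1=\rho\omega$. Since $d\ge2$, there is $p_2$ with $|p_2|=\rho$ and $|p_1-p_2|=c_0$. Both points satisfy
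$$|p_i\cdot\theta|\ge c\rho R^{-d}-c_0R\gtrsim\rho R^{-d}\qquad(0<|\theta|\le R).$$
If both $2p_1$ and $2p_2$ were at distance less than $c_0$ from lattice points, the distance between those lattice points would lie strictly between $0$ and $4c_0$. This is impossible, so one of $p_1,p_2$ works. ∎

Fix this $p$. Use orthonormal coordinates $z=(z',z_d)\in\mathbb R^{d-1}\times\mathbb R$ in which $p=(0,\rho)$. Put
$$X=p+\Lambda,\qquad \Sigma=\{\xi\in X:\ \big||\xi|-\rho\big|\le w\}.$$
For $\xi\in X$, both $\xi+p$ and $2\xi$ lie in $2p+\Lambda$. Hence
$$|\xi+p|\ge c_0,\qquad|\xi|\ge c_0/2\qquad(\xi\in X).\tag{4}$$
Join two points of $\Sigma$ if their distance is at most $R$. Call the connected components of this graph *clusters*.

**Lemma 2.** *The set $\{p\}$ is a cluster. If $\xi\ne p$ belongs to a cluster $\mathcal C$, then*
$$|\xi'|\gtrsim1\qquad\text{and}\qquad\operatorname{diam}\mathcal C=o(|\xi'|).$$

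*Proof.* We begin with two observations. First, if $\xi,\xi+\theta\in\Sigma$ and $|\theta|\le R$, then $2\xi\cdot\theta=|\xi+\theta|^2-|\xi|^2-|\theta|^2$ gives
$$|\xi\cdot\theta|\le3\rho w.\tag{5}$$
Second, if $\theta_1,\dots,\theta_m\in\Lambda$ are linearly independent and have length at most $R$, then
$$|z|\lesssim R^{m-1}\max_i|z\cdot\theta_i|\qquad\text{for all $z$ in their span.}\tag{6}$$
This follows from Cramer's rule, because their parallelepiped has $m$-dimensional volume $\gtrsim1$. To see the volume bound, complete them to a basis of $\mathbb R^d$ with vectors from a fixed basis of $\Lambda$. The resulting determinant is at least the covolume of $\Lambda$ in absolute value.

*Clusters are small.* Consider a path $\xi_0,\dots,\xi_n$ in the graph whose steps $\theta_i=\xi_{i+1}-\xi_i$ span a space $E$ of dimension $m$. We prove by induction on $m$ that
$$|\xi_n-\xi_0|\lesssim\rho wR^{md}.$$
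The case $m=0$ is trivial. For $m\ge1$, the steps that are not in the span of their predecessors form a basis of $E$. For each such step $\theta_i$, the induction hypothesis applies to the path $\xi_0,\dots,\xi_i$. With (5) this gives
$$|\xi_0\cdot\theta_i|\le|\xi_i\cdot\theta_i|+R|\xi_i-\xi_0|\lesssim\rho wR^{(m-1)d+1}.$$
By (6), the orthogonal projection of $\xi_0$ on $E$ has length $\lesssim\rho wR^{md}$. Reversing the path gives the same bound for $\xi_n$. Since $\xi_n-\xi_0\in E$, the induction is complete. Thus every cluster satisfies
$$\operatorname{diam}\mathcal C\lesssim\rho wR^{d^2}.\tag{7}$$

*Nontrivial clusters are far from $\pm p$.* For $\xi\in\Sigma$,
$$\min_\pm|\xi\pm p|\le|\xi'|+\big||\xi_d|-\rho\big|\le2|\xi'|+w.\tag{8}$$
If $\xi\ne p$, the left side is at least $c_0$, by (4) and because $\xi-p\in\Lambda\setminus\{0\}$. So $|\xi'|\gtrsim1$.

Now let $\xi$ lie in a cluster $\mathcal C$ with more than one point. Then (5) holds for some $\theta\in\Lambda$ with $0<|\theta|\le R$. By Lemma 1 and (3),
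$$|\xi\pm p|\ge\frac{|p\cdot\theta|-|\xi\cdot\theta|}{R}\gtrsim\rho R^{-d-1}.$$
In particular $\xi\ne p$, so $\{p\}$ is a cluster. Moreover, (8) gives $|\xi'|\gtrsim\rho R^{-d-1}$. By (7) and (3),
$$\operatorname{diam}\mathcal C/|\xi'|\lesssim wR^{d^2+d+1}=o(1).\qquad∎$$

## 3. Reduction to a finite matrix

We use only quasimomenta $p+k$ with $k$ in the cylinder
$$K=\{k:\ |k'|\le w/4,\ |k_d|\le w/4\}.$$
Identify $\ell^2(X+k)$ with $\ell^2(X)$, and write
$$T(k)=\frac{H(p+k)-\rho^{2l}}{2l\rho^{2l-1}}=D(k)+B(k).$$
Here $D(k)$ is diagonal, and
$$D(k)_{\xi,\xi}=h(\xi+k),\qquad h(z)=\frac{|z|^{2l}-\rho^{2l}}{2l\rho^{2l-1}},\qquad B(k)_{\xi+\theta,\xi}=\frac{a_\theta(\xi+k)}{2l\rho^{2l-1}}.$$
We often omit $k$. Let $P$ be the projection on $\ell^2(\Sigma)$ and let $Q=I-P$. These projections do not depend on $k$. Let $G=G(k)$ be the diagonal matrix with entries $1/h(\xi+k)$ for $\xi\notin\Sigma$ and $0$ for $\xi\in\Sigma$.

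For matrices indexed by $X$ and $n\ge0$, we use the standard norms
$$\|M\|_n=\sum_{\theta\in\Lambda}\langle\theta\rangle^n\sup_{\xi\in X}|M_{\xi+\theta,\xi}|.$$
They dominate the operator norm $\|M\|$ and are invariant under taking adjoints. They are submultiplicative, since $\langle\theta+\phi\rangle\le\langle\theta\rangle\langle\phi\rangle$. We claim that
$$\|BP\|_N\lesssim w^2,\qquad\|BG\|_N=o(1),\qquad\|G\|\lesssim1/w.\tag{9}$$
Indeed, $|B_{\xi+\theta,\xi}|\lesssim\langle\theta\rangle^{-N-d-1}b(\xi)$, where $b(\xi)=\rho^{1-2l}\langle\xi\rangle^\alpha$. The claim follows from two cases.

- If $\rho/2\le|\xi|\le2\rho$, then $b(\xi)\lesssim w^2$. If also $\xi\notin\Sigma$, then $|h(\xi+k)|\gtrsim w$, because $|k|\le w/2$.
- For all other $\xi$, we have $|h(\xi+k)|\gtrsim\rho^{1-2l}(\rho+|\xi|)^{2l}\ge\rho$. Hence $b(\xi)/|h(\xi+k)|\lesssim\rho^{\max(\alpha,0)-2l}=o(1)$.

As matrices, $GB=(BG)^*$. So a Neumann series defines
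$$U=(I+GB)^{-1}P,\qquad\text{with}\quad\|U-P\|_N=o(1).\tag{10}$$
The columns of $U$ lie in $\mathcal D$, since $N\ge2l$. Multiplying $U=P-GBU$ on the left by $P$ and by $QD$ gives
$$PU=P,\qquad QTU=0.$$
Define the Schur complement $S=S(k)=TU$. These identities show that $S=PSP=U^*TU$. We therefore regard $S$ as a Hermitian matrix on the finite-dimensional space $\ell^2(\Sigma)$. Also $S=PD+PBU$, so
$$\|S-PD\|_N\lesssim w^2.\tag{11}$$

Let $\nu(\cdot)$ denote the number of negative eigenvalues, counted with multiplicity.

**Lemma 3.** *On $K$, the matrix $S(k)$ is continuous and $\nu(T(k))-\nu(S(k))$ is constant. If $S(k)$ has no eigenvalue in $[-2\delta,2\delta]$, then $T(k)$ has none in $[-\delta,\delta]$.*

*Proof.* Let $T_Q$ be the principal submatrix of $T$ indexed by $X\setminus\Sigma$. On $Q\mathcal D$ we have $T_Q=(I+QBG)D$. By (9), $T_Q$ is invertible and $\|T_Q^{-1}\|\lesssim1/w$. Its eigenvalues are continuous and never vanish on $K$, so $\nu(T_Q(k))$ is constant. The identities $PU=P$ and $QTU=0$ give $U=P-T_Q^{-1}QTP$. So $U(k)$ is continuous as a map into $\mathcal D$, and $S(k)$ is continuous.

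Every $u\in\mathcal D$ is uniquely of the form $u=Ux+v$ with $x\in\ell^2(\Sigma)$ and $v\in Q\mathcal D$. Since $QTU=0$,
$$(Tu,u)=(Sx,x)+(T_Qv,v).$$
The variational principle gives $\nu(T)=\nu(S)+\nu(T_Q)$.

In the same decomposition, $U^*Tu=Sx$ and $QTu=T_Qv$. So if $S$ is invertible,
$$\|u\|\le\big(\|U\|^2\|S^{-1}\|+\|T_Q^{-1}\|\big)\|Tu\|.$$
If $\|S^{-1}\|\le1/(2\delta)$, the bracket is at most $(1+o(1))/(2\delta)+O(1/w)$. This is less than $1/\delta$. ∎

## 4. How the eigenvalues move

For a cluster $\mathcal C$, let $S_{\mathcal C}(k)$ be the principal submatrix of $S(k)$ indexed by $\mathcal C$. Distinct clusters are more than $R$ apart. So (11) and (3) give
$$\Big\|S-\bigoplus_{\mathcal C}S_{\mathcal C}\Big\|\le R^{-N}\|S-PD\|_N=o(\delta).\tag{12}$$
Number the points of each cluster in any fixed way. If $\xi$ is the $i$-th point of $\mathcal C$, let $\mu_\xi(k)$ be the $i$-th smallest eigenvalue of $S_{\mathcal C}(k)$. This defines a continuous function $\mu_\xi$ on $K$ for each $\xi\in\Sigma$.

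The next estimate says that $\mu_\xi$ moves with approximately the free velocity $\xi/\rho$.

**Proposition 4.** *For $\xi\in\Sigma$ and $k,\,k+q\in K$,*
$$\mu_\xi(k+q)-\mu_\xi(k)=\frac{\xi\cdot q}{\rho}+o\Big(|q_d|+\frac{\langle\xi'\rangle|q'|}{\rho}+\delta\Big).\tag{13}$$

*Proof.* A tilde denotes evaluation at $k+q$ instead of $k$. Since $TU=PS$ and $P\tilde U=P$, we have $\tilde U^*TU=S$. Similarly, $\tilde U^*\tilde TU=\tilde S$. This gives the exact identity
$$\tilde S-S=\tilde U^*(\tilde T-T)U.\tag{14}$$
Let $V$ be the diagonal matrix with entries $\xi\cdot q/\rho$, $\xi\in\Sigma$. We show that, in operator norm,
$$(\tilde T-T)U=UV+o(|q|/\rho+\delta).\tag{15}$$

*The contribution of $D$.* We have $\nabla h(z)=(|z|/\rho)^{2l-2}z/\rho$. For $\xi\in\Sigma$, $\theta\in\Lambda$ and $z\in\xi+\theta+K$, we claim that
$$|\nabla h(z)-\xi/\rho|\lesssim(w+|\theta|^N)/\rho.$$
If $|\theta|\le\rho/2$, then $|z|$ is comparable to $\rho$, and both $|z|-\rho$ and $z-\xi$ are $O(w+|\theta|)$. This gives the claim, since $|\theta|\lesssim|\theta|^N$ on $\Lambda$. If $|\theta|>\rho/2$, then $1\lesssim|z|\lesssim|\theta|$ by (4). The left side is then $\lesssim\rho|\theta|^{2l}\lesssim|\theta|^{2l+2}/\rho$, which again gives the claim.

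The $(\xi+\theta,\xi)$ entry of $(\tilde D-D)U-UV$ is
$$\big[h(\xi+\theta+k+q)-h(\xi+\theta+k)-\xi\cdot q/\rho\big]\,U_{\xi+\theta,\xi}.$$
Since $K$ is convex, the mean value theorem and (10) give
$$\|(\tilde D-D)U-UV\|_0\lesssim\frac{|q|}{\rho}\big(w\|U\|_0+\|U-P\|_N\big)=o(|q|/\rho).$$

*The contribution of $B$.* Let $\xi\in\Sigma$ and $\phi,\theta\in\Lambda$. By (2), (3) and Peetre's inequality $\langle\xi+\phi\rangle^s\le\langle\xi\rangle^s\langle\phi\rangle^{|s|}$,
$$|(\tilde B-B)_{\xi+\phi+\theta,\,\xi+\phi}|\lesssim w^2\langle\phi\rangle^N\min\big(|q|/\rho,\ \langle\theta\rangle^{-N-d}\big).$$
Multiply by $|U_{\xi+\phi,\xi}|$, take the supremum over $\xi$, and sum over $\phi$ and $\theta$. Use the first term of the minimum for $|\theta|\le R$ and the second for $|\theta|>R$. We obtain
$$\|(\tilde B-B)U\|_0\lesssim w^2\|U\|_N\big(R^d|q|/\rho+R^{-N}\big)=o(|q|/\rho+\delta).$$
This proves (15).

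*Restriction to a cluster.* By (10), $\tilde U^*U=I+o(1)$ on $\ell^2(\Sigma)$. So (14) and (15) give
$$\tilde S-S=(I+o(1))V+o(|q|/\rho+\delta).$$
Let $\mathcal C$ be the cluster containing $\xi$. Since $V$ is diagonal, restriction to $\mathcal C$ gives
$$\tilde S_{\mathcal C}-S_{\mathcal C}=(I+o(1))V_{\mathcal C}+o(|q|/\rho+\delta).$$
By Lemma 2, $V_{\mathcal C}=(\xi\cdot q/\rho)I+o(|\xi'||q|/\rho)$. Hence
$$\tilde S_{\mathcal C}-S_{\mathcal C}=\frac{\xi\cdot q}{\rho}\,I+o\Big(\frac{|\xi\cdot q|+\langle\xi'\rangle|q|}{\rho}+\delta\Big).$$
Finally, $|\xi\cdot q|+\langle\xi'\rangle|q|\lesssim\rho|q_d|+\langle\xi'\rangle|q'|$. Now (13) follows from Weyl's inequality: a Hermitian perturbation moves each ordered eigenvalue by at most its norm. ∎

## 5. Proof of the theorem

We find a point where $\mu_p$ vanishes and no other $\mu_\xi$ is small. Crossing that point changes the number of negative eigenvalues by exactly one.

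**Step 1: the zero set of $\mu_p$.** Since $\{p\}$ is a cluster and $h(p)=0$, (11) gives $\mu_p(0)=O(w^2)$. By (13) with $\xi=p=(0,\rho)$,
$$\mu_p(k)=k_d+o(w)\qquad(k\in K).$$
Let $F=\{k\in K:\mu_p(k)=0\}$. Every $k\in F$ has $k_d=o(w)$. By the intermediate value theorem, the projection $k\mapsto k'$ maps $F$ onto the whole ball
$$Y=\{y\in\mathbb R^{d-1}:|y|\le w/4\}.$$

**Step 2: avoiding the other eigenvalues.** For $\xi\in\Sigma\setminus\{p\}$, put
$$F_\xi=\{k\in F:\ |\mu_\xi(k)|\le6\delta\},$$
and let $Y_\xi\subset Y$ be its projection. These sets are compact.

Suppose that $k,\,k+q\in F_\xi$ and that $q'$ is a multiple of $\xi'$. Applying (13) to $\mu_p$ gives
$$q_d=o(|q'|/\rho+\delta).$$
Insert this in (13) for $\mu_\xi$, and use $|\xi'|\gtrsim1$. We get
$$\frac{|\xi'||q'|}{\rho}\le12\delta+o\Big(\frac{|\xi'||q'|}{\rho}+\delta\Big).$$
So every line parallel to $\xi'$ meets $Y_\xi$ in a set of diameter $\lesssim\rho\delta/\langle\xi'\rangle$. By Fubini's theorem,
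$$\frac{|Y_\xi|}{|Y|}\lesssim\frac{\rho\delta}{w\langle\xi'\rangle},\tag{16}$$
where $|\cdot|$ on the left is Lebesgue measure in $\mathbb R^{d-1}$.

The balls of radius $c_0$ around the points of $\Sigma$ are disjoint. Comparing with an integral and using spherical coordinates, we find
$$\sum_{\xi\in\Sigma}\frac1{\langle\xi'\rangle}\lesssim\int_{||z|-\rho|\le c_0+1}\frac{dz}{\langle z'\rangle}\lesssim\rho^{d-1}\int_0^\pi\frac{d\varphi}{1+\rho\sin\varphi}\lesssim\rho^{d-2}\log\rho.\tag{17}$$
By (16) and (17),
$$\sum_{\xi\ne p}\frac{|Y_\xi|}{|Y|}\lesssim\frac{\delta\rho^{d-1}\log\rho}{w}\lesssim w\log\rho=o(1).$$
So the sets $Y_\xi$ do not cover $Y$. Hence there is $k^0\in F$ with
$$\mu_p(k^0)=0,\qquad|\mu_\xi(k^0)|>6\delta\quad\text{for all }\xi\in\Sigma\setminus\{p\}.$$

**Step 3: crossing.** Put $k^\pm=k^0\pm(0,3\delta)$. These points lie in $K$, because $k^0_d=o(w)$ and $\delta=o(w)$. By (13),
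$$\mu_p(k^\pm)=\pm3\delta+o(\delta),\qquad|\mu_\xi(k^\pm)-\mu_\xi(k^0)|\le3\delta+o(\delta).$$
Thus $\mu_p$ is negative at $k^-$ and positive at $k^+$, while every other $\mu_\xi$ has the same sign at both points. All these values have modulus at least $3\delta-o(\delta)$. By (12) and Weyl's inequality, the matrices $S(k^\pm)$ have no eigenvalue in $[-2\delta,2\delta]$, and
$$\nu(S(k^-))=\nu(S(k^+))+1.$$
By Lemma 3, the operators $T(k^\pm)$ have no eigenvalue in $[-\delta,\delta]$, and
$$j:=\nu(T(k^-))=\nu(T(k^+))+1.$$
So the $j$-th eigenvalue of $T(k^-)$ is less than $-\delta$, and the $j$-th eigenvalue of $T(k^+)$ is greater than $\delta$. Since $2l\rho^{2l-1}\delta=\rho^{2l-d-\varepsilon}$, this says that
$$\lambda_j(p+k^-)<\rho^{2l}-\rho^{2l-d-\varepsilon},\qquad\lambda_j(p+k^+)>\rho^{2l}+\rho^{2l-d-\varepsilon}.$$
The $j$-th band is an interval containing both values. This proves the theorem. ∎
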